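\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\slow}{\Omega_{\mathrm{slow}}}
\DeclareMathOperator{\dist}{dist}

\title{The local energy inequality for an entropic lattice Boltzmann scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

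\begin{abstract}
We prove that an entropic lattice Boltzmann scheme on the standard D3Q27 lattice converges, along subsequences, to a suitable weak solution of the incompressible Navier--Stokes equations in $\R^3$. The result is global in time and holds for all initial data of finite energy, with no assumption on the approximate solutions or on their limit. The time step is $h^{2+\gamma}$, where $h$ is the mesh size and $\gamma>0$ may be arbitrarily small. We localize the entropy balance of the scheme and pass to the limit in the entropy flux, which is singular because the speed of sound diverges.
\end{abstract}

\section{Introduction}

The lattice Boltzmann scheme is a fully discrete kinetic approximation of the Navier--Stokes equations. McNamara and Zanetti \cite{MZ} extracted it from lattice gas automata in 1988, and with the relaxation-type collisions of Qian, d'Humi\`eres and Lallemand \cite{QHL} it has become a standard tool of computational fluid dynamics. It alternates between a nonlinear collision, which acts on each grid point separately, and a linear streaming step, which only moves data. Incompressibility is never imposed. The scheme describes a slightly compressible gas whose speed of sound tends to infinity as the grid is refined.

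Small viscosities are reached by over-relaxing the shear stress, and the simplest collision rules then tend to become unstable. Two remedies are in common use. The entropic schemes of Karlin, Ferrante and \"Ottinger \cite{KFO}, Boghosian, Yepez, Coveney and Wagner \cite{BYCW}, and Ansumali, Karlin and \"Ottinger \cite{AKO} choose the amount of over-relaxation so that a discrete $H$-theorem holds. Schemes with several relaxation times \cite{Ladd,MRT,LC} damp the remaining non-conserved moments strongly; in particular, one can make the bulk viscosity much larger than the shear viscosity \cite{Dellar}. Algorithm \ref{alg} below combines the two remedies, in the spirit of \cite{KBC}.

\medskip

The rigorous theory of these schemes is mostly concerned with smooth flows. Junk and Yong \cite{JYo} justified the Navier--Stokes limit of the discrete-velocity equation with continuous space and time, and Junk and Yang \cite{JYa} proved convergence of fully discrete schemes by consistency and stability. Such arguments end at the first singularity of the limit. For kinetic equations with a continuum of velocities, the program of Bardos, Golse and Levermore \cite{BGL} replaces regularity by the entropy inequality. It was carried out by Saint-Raymond \cite{SR} for the BGK model and by Golse and Saint-Raymond \cite{GSR} for the Boltzmann equation, and it yields Leray's solutions \cite{Leray}, which satisfy a \emph{global} energy inequality.

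\medskip

The partial regularity theory of Scheffer \cite{Scheffer} and Caffarelli, Kohn and Nirenberg \cite{CKN} needs more, namely a \emph{local} energy inequality. Solutions with this property are called suitable. Whether an approximation produces them has to be decided scheme by scheme, and Guermond, Oden and Prudhomme \cite{GOP} proposed this as a criterion for simulations that do not resolve all scales. Positive answers were given by Guermond \cite{Gue} for finite elements, by Berselli, Fagioli and Spirito \cite{BFS} for an implicit space-time discretization, and by Donatelli and Spirito \cite{DS} for an artificial compressibility approximation. We are not aware of such a result for any lattice Boltzmann scheme. The difficulty is that the speed of sound diverges, so that nothing obvious prevents energy from being carried over a finite distance in no time.

\medskip

Here we show that every limit of Algorithm \ref{alg} is suitable; see Theorem \ref{thm} in Section \ref{sec:main}. We work in the whole space and take the time step smaller than $h^2$ by an arbitrarily small power of $h$. The exactly diffusive scaling is borderline for our estimates and is not covered.

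The collision is built from pointwise minimization problems, so its entropy inequality can be tested with any non-negative weight, and the transport term arises as the commutator of this weight with the linear step. Laux and Otto \cite{LO} use this device to derive Brakke's inequality for the thresholding scheme. In our case the commutator is a priori as large as the speed of sound, and three mechanisms could make it so: concentrations in which the Mach number is of order one, sound waves, and the staggered modes discovered by Zanetti \cite{Zan}. We control the first with the Loomis--Whitney inequality \cite{LW}. For the second we view the Reynolds stress as a source of sound, following Lighthill \cite{Lig}, and use dispersion, as Desjardins and Grenier \cite{DG} do in the low Mach number limit. For the third we combine the commutator of Constantin, E and Titi \cite{CET} with renormalization in the sense of DiPerna and Lions \cite{DL}. These steps are stated in Section \ref{sec:idea} and proved in Section \ref{sec:proofs}.

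\medskip

We now describe the scheme and fix our notation. The velocities are $c\in\mathcal C:=\{-1,0,1\}^3$, with weights $w_c=\prod_iw(c_i)$, where $w(0)=\frac23$ and $w(\pm1)=\frac16$. For a function $g$ on $\mathcal C$ we write $\av g:=\sum_cw_cg_c$ and $|g|^2:=\sum_cw_c|g_c|^2$. Odd moments vanish, and
\begin{equation}\label{moments}
\av{c_ic_j}=\tfrac13\delta_{ij},\qquad \av{c_ic_jc_kc_l}=\tfrac19(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
Let $P$ be the orthogonal projection onto the affine functions of $c$, and $P_S$ the one onto the trace-free quadratic forms. They record mass and momentum, and the shear stress, respectively. We set $P^\perp:=1-P$ and $P_G:=1-P-P_S$.

The populations at a grid point are $w_cF_c$ with $F\in(0,\infty)^{\mathcal C}$. Their entropy is $H(F):=\av{\eta(F)}$, where $\eta(a):=a\log a-a+1$. The equilibrium and the quasi-equilibrium of $F$ are
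\begin{align*}
M&:=\arg\min\{H(F')\colon F'\ge0,\ PF'=PF\},\\
R&:=\arg\min\{H(F')\colon F'\ge0,\ PF'=PF,\ P_SF'=P_SF\}.
\end{align*}
Both are positive, $\log M$ lies in the range of $P$, and $\log R$ in that of $P+P_S$. Let $\alpha\ge1$ be the largest number for which $R+\alpha(M-R)$ is non-negative and has entropy at most $H(R)$; if $R=M$ we put $\alpha=2$.

\begin{algo}\label{alg}
Given $F(t,\cdot)$ on the grid $h\Z^3$ at a time $t\in\{0,\dt,2\dt,\dots\}$, define $F(t+\dt,\cdot)$ as follows.
\begin{enumerate}
\item Collision step: $F^*:=R+\frac{\alpha}{1+\lambda}(M-R)$ at every grid point.
\item Streaming step: $F_c(t+\dt,x+hc):=F^*_c(t,x)$.
\end{enumerate}
\end{algo}

Both steps preserve positivity. Given the viscosity $\nu>0$ and an exponent $0<\gamma\le\frac1{100}$, we choose
\begin{equation}\label{scaling}
\dt:=h^{2+\gamma},\qquad \lambda:=6\nu h^\gamma,\qquad \eps:=\frac{\dt}h=h^{1+\gamma}.
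\end{equation}
Thus $\nu=\frac13(\frac1{\omega_0}-\frac12)\frac{h^2}{\dt}$ with the relaxation parameter $\omega_0=\frac2{1+\lambda}$, which is the usual relation, and $\eps$ is the Mach number. For a divergence-free $u_0\in L^2(\R^3,\R^3)$ let $u_0^h$ be its Fourier truncation to $|k|\le h^{-1/4}$. We start from
\begin{equation}\label{init}
F_c(0,x):=1+3\eps\,c\cdot u_0^h(x),
\end{equation}
which tends to $1$ uniformly because $|u_0^h|\le Ch^{-3/8}$. The approximate velocity is $u^h:=\frac1\eps\av{cF}$.

For grid functions, $\int dx$ stands for $h^3\sum_x$ and $\int dt$ for $\dt\sum_t$. They are extended by zero to $t<0$ and regarded as piecewise constant when we speak of convergence. Throughout, $h$ is sufficiently small. The notations $A\lesssim B$ and $A=O(B)$ hide constants that may depend on $\nu$, $\gamma$, $\|u_0\|_{L^2}$, and on the test function or time horizon under consideration, but not on $h$.

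\section{The local energy inequality and main result}\label{sec:main}

A smooth solution $v$ of the Navier--Stokes equations satisfies the pointwise balance
\[
\partial_t\tfrac{|v|^2}2+\nabla\cdot\big((\tfrac{|v|^2}2+p)v\big)-\nu\Delta\tfrac{|v|^2}2=-\nu|\nabla v|^2 .
\]
Suitable solutions retain it as an inequality: a singularity may destroy kinetic energy, but can neither create it nor move it elsewhere.

\begin{defn}\label{def}
A divergence-free field $v\in L^\infty((0,\infty),L^2(\R^3))$ with $\nabla v\in L^2((0,\infty)\times\R^3)$ is a \emph{suitable Leray solution} with initial data $u_0$ if, with $p:=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(v_iv_j)$, its extension by zero solves
\begin{equation}\label{NS}
\partial_tv+\nabla\cdot(v\otimes v)+\nabla p-\nu\Delta v=u_0\,\delta_{t=0}\quad\text{in }\mathcal D'(\R\times\R^3),
\end{equation}
if for a.e.\ $T>0$
\begin{equation}\label{leray}
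\frac12\int|v(T)|^2dx+\nu\int_0^T\!\!\int|\nabla v|^2dx\,dt\le\frac12\int|u_0|^2dx,
\end{equation}
and if for all non-negative $\phi\in C_c^\infty((0,\infty)\times\R^3)$
\begin{equation}\label{LEI}
\nu\iint\phi|\nabla v|^2\le\iint\frac{|v|^2}2(\partial_t\phi+\nu\Delta\phi)+\Big(\frac{|v|^2}2+p\Big)v\cdot\nabla\phi .
\end{equation}
\end{defn}

On bounded time intervals we have $v\in L^{10/3}$ and $p\in L^{5/3}$, so all terms make sense. Let $\nabla^sv$ denote the symmetric gradient. Since $2|\nabla^sv|^2=|\nabla v|^2+\nabla\cdot((v\cdot\nabla)v)$ and $2(\nabla^sv)v=\nabla\frac{|v|^2}2+(v\cdot\nabla)v$, inequality \eqref{LEI} is equivalent to
\begin{equation}\label{LEI2}
2\nu\iint\phi|\nabla^sv|^2\le\iint\frac{|v|^2}2\partial_t\phi+\Big(\Sigma_0v-\frac{|v|^2}2v\Big)\cdot\nabla\phi,
\qquad \Sigma_0:=v\otimes v+p\,Id-2\nu\nabla^sv .
\end{equation}
This is the form in which the scheme delivers it.

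\begin{thm}[Local energy inequality]\label{thm}
Let $\nu>0$, $0<\gamma\le\frac1{100}$, and let $u_0\in L^2(\R^3,\R^3)$ be divergence-free. Let $F$ be given by Algorithm \ref{alg} with \eqref{scaling} and \eqref{init}. Then every sequence $h\downarrow0$ has a subsequence along which
\[
u^h\to v\quad\text{in }L^1_{loc}([0,\infty)\times\R^3),\qquad \frac2\eps\big(\sqrt{F_c}-1\big)\to3c\cdot v\quad\text{in }L^2_{loc}([0,\infty)\times\R^3),
\]
and every such limit $v$ is a suitable Leray solution with initial data $u_0$.
\end{thm}

\begin{rem}
By the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, every limit of the scheme is therefore locally bounded outside a relatively closed subset of $(0,\infty)\times\R^3$ of vanishing one-dimensional parabolic Hausdorff measure.
\end{rem}

We do not assume that the populations stay bounded or away from vacuum, and we do not prove it. The entropy allows a single cell to hold a density of almost $\eps^2h^{-3}$. What we prove is that such states occur so rarely that they transport no energy.

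\section{The entropy balance and idea of proof}\label{sec:idea}

We measure the deviation from rest by
\[
g:=\frac{F-1}\eps,\qquad \psi:=\frac2\eps(\sqrt F-1),\qquad e:=\frac{\eta(F)}{\eps^2},
\]
so that $g=\psi+\frac\eps4\psi^2$ and $\psi^2\le4e$ componentwise. A star denotes the same quantities after the collision. The rate of entropy dissipation is
\[
D:=\frac{H(F)-H(F^*)}{\eps^2\dt}\ge0 .
\]
The discrete counterpart of \eqref{LEI2} is the following.

\begin{lem}[Local entropy balance]\label{lem:local}
For every $\phi\in C_c^\infty((0,\infty)\times\R^3)$ we have, with $\bar e:=\frac12(e+e^*)$,
\begin{equation}\label{local}
\iint\phi D=\iint\av{\bar e}\,\partial_t\phi+\frac1\eps\av{c\,\bar e}\cdot\nabla\phi+O(h^{1-\gamma}).
\end{equation}
Moreover, at every grid time $T$,
\begin{equation}\label{global}
\int\av{e(T)}\,dx+\iint_{t<T}D=\int\av{e(0)}\,dx\longrightarrow\frac32\int|u_0|^2dx\quad\text{as }h\to0.
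\end{equation}
\end{lem}

The whole problem lies in the factor $\frac1\eps$ in \eqref{local}. A part of the solution can be neglected in the flux if its energy, integrated in time, is $o(\eps)$. Our unit of smallness will therefore be $1/K$, where
\begin{equation}\label{K}
K:=h^{-\frac12-\frac{3\gamma}4},\qquad\text{so that}\qquad \eps K^2=h^{-\gamma/2}\to\infty,\quad \eps K^{3/2}\to0,\quad h^{1-\gamma}K\to0 .
\end{equation}
We use the norms
\[
\|f\|^2:=\iint \mathrm e^{-2t}|f|^2dx\,dt,\qquad \|f\|_{2,1}^2:=\int \mathrm e^{-2t}\Big(\int|f|\,dx\Big)^2dt .
\]

Since the collision nearly reverses the shear stress, it is best described by the mean and the half-difference
\[
G:=\tfrac12(g+g^*),\qquad z:=\tfrac12(g^*-g).
\]
Conservation of mass and momentum means $Pz=0$. We write
\[
q:=\av G,\qquad u:=\av{cG},\qquad \Sigma:=\frac1\eps\av{c\otimes c\,G},\qquad\text{so that}\quad PG=q+3c\cdot u,
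\]
and we define the nonlinear part $N$ of the collision by
\begin{equation}\label{closure}
P^\perp G=-\Lambda z+\eps N,\qquad \Lambda:=\lambda P_S+P_G .
\end{equation}
To leading order it will be the quadratic form $Q(u):=\frac92\big((c\cdot u)^2-\frac13|u|^2\big)$, which by \eqref{moments} satisfies $\av{c\otimes c\,Q(u)}=u\otimes u$.

\begin{lem}[Collision]\label{lem:coll}
Let $r:=\frac1\eps\big(|\sqrt F-\sqrt M|+|\sqrt{F^*}-\sqrt M|\big)$. Then at every grid point
\begin{equation}\label{coll1}
r^2\lesssim h^2D,\qquad |\psi^*|\lesssim|\psi|,\qquad |N|\lesssim|\psi|^2 .
\end{equation}
Wherever $\eps|\psi|$ is smaller than a universal constant, we also have
\begin{gather}
|P^\perp\psi|\lesssim r+\eps|\psi|^2,\qquad |N-Q(u)|\lesssim|\psi|\,(r+\eps|\psi|^2),\label{coll2}\\
D\ge12\nu\,\big(1-O(\lambda+\eps|\psi|)\big)\,\big|P_S\tfrac zh\big|^2 .\label{coll3}
\end{gather}
\end{lem}

The dissipation controls each $\psi_c$ only along its own streaming direction. However, an equilibrium cannot deviate from rest in one population alone. A large deviation therefore spreads in four independent space-time directions, and soon needs more entropy than there is, unless it is being dissipated.

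\begin{prop}[Exceptional times]\label{prop:times}
There is a set $\B\ni0$ of grid times with $\dt\,\#\B\lesssim K^{-2}$ such that
\[
\sup_{t\notin\B}\sup_x\eps|\psi(t,x)|\to0\quad\text{as }h\to0 .
\]
\end{prop}

This brings us close to the linear regime, which we analyze with the transform
\[
\hat f(\tau,k):=\iint \mathrm e^{-st-ik\cdot x}f\,dx\,dt,\qquad s:=1+i\tau .
\]
For a grid function it is $2\pi$-periodic in $(\tau\dt,hk)$. We write $\|\hat f\|_\Omega$ for the $L^2$-norm over a set $\Omega$ of frequencies, and $\|\hat f\|=(2\pi)^2\|f\|$ for that over a period. The sixteen frequencies with $(\tau\dt,hk)\in\{0,\pi\}^4$ correspond to the characters $\chi$ of the space-time grid with values $\pm1$. Four of them carry conserved quantities, namely
\[
\chi_0:=1\qquad\text{and}\qquad \chi_j:=(-1)^{t/\dt+x_j/h},\quad j=1,2,3;
\]
the sums $\int\chi_ju_j\,dx$ are the staggered momenta. Let $Z\subset\{0,\pi\}^4$ be the corresponding four points and
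\[
\rho(\tau,k):=\eps+\frac1h\dist\big((\tau\dt,hk),Z+2\pi\Z^4\big).
\]
The set $\{\rho\le K\}$ consists of four components $\Omega_0,\dots,\Omega_3$. On $\Omega_j$ we measure $(\tau,k)$ from the center, so that $\rho\sim|k|+\eps|s|$ there. Finally, let $\Pi$ be the Fourier projection in $x$ onto $\{\dist(k,\frac\pi h\Z^3)\le K\}$. It does not alter transforms on the sets $\Omega_j$.

\begin{prop}[Korn-type estimate]\label{prop:korn}
We have
\begin{equation}\label{korn}
\|\min\{\rho,K\}\hat\psi\|\lesssim1,\qquad \|\one_{t\notin\B}\,\eps|\psi|^2\|+\|P^\perp\psi\|+\|\psi-\Pi\psi\|\lesssim\frac1K,
\end{equation}
and $\Pi\psi$ is bounded in $L^{10/3}$ on bounded time intervals.
\end{prop}

From now on we modify $G$ and $z$ at the exceptional times: at $t=0$ we subtract $\frac12g(0)$ from $G$, and at all $t\in\B$ we then replace $G,z$ by $\Pi G,\Pi z$. The symbols $q,u,\Sigma$ denote the moments of the modified $G$, while $N$ is left unchanged. The relations $Pz=0$ and \eqref{closure} remain valid for the transforms on every $\Omega_j$.

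\begin{cor}[A priori estimates]\label{cor}
We have $\sup_t\int|G|^2dx\lesssim1$ and
\begin{equation}\label{apriori}
\|z\|\lesssim h,\qquad \|G-\psi\|+\|N-Q(u)\|_{2,1}\lesssim\frac1K,\qquad \|\min\{\rho,K\}\widehat{\Phi G}\|\lesssim1
\end{equation}
for $\Phi=1$ and for every $\Phi\in C_c^\infty(\R^4)$. For $y=(y_0,y')\in2\dt\,\Z\times2h\Z^3$ with $|y_0|\le1$,
\begin{equation}\label{shift}
\|u(\cdot+y)-u\|\lesssim\frac{|y_0|}\eps+|y'|+\frac1K .
\end{equation}
Furthermore, with $\theta_c:=h(\eps s+ik\cdot c)$ and $T_c:=\tanh\frac{\theta_c}2$, the streaming step reads
\begin{align}
&\hat z_c=T_c\hat G_c-\tfrac32\dt\,c\cdot\hat u_0^h&&\text{on }\Omega_0,\label{stream0}\\
&\hat z_c=T_c\hat G_c\ \text{ if }c_j\ne0,\qquad \hat G_c=T_c\hat z_c\ \text{ if }c_j=0&&\text{on }\Omega_j,\ j=1,2,3.\label{streamj}
\end{align}
\end{cor}

Sound waves live near the cone $|\tau|=\omega(k):=|k|/(\sqrt3\eps)$. By dispersion, only a small part of the source $N$ can be concentrated there.

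\begin{lem}[Source of sound]\label{lem:N}
Let $0<m\le2K$ and $A_m:=\{\frac m2<|k|\le m\}$. Then for $j=0,\dots,3$ and $\sigma\ge1$,
\begin{align}
\|\hat N\|^2_{\Omega_j\cap A_m}&\lesssim\min\{m^3,m\},\label{N1}\\
\|\hat N\|^2_{\Omega_0\cap A_m\cap\{||\tau|-\omega|\le\sigma\}}&\lesssim\eps\sigma|\log h| .\label{N2}
\end{align}
In particular $\|\hat N\|_{\Omega_j}\lesssim K^{1/2}$ and $\|(1+|k|)^{-3/4}\hat N\|_{\Omega_j}\lesssim1$.
\end{lem}

Heuristically, and up to logarithms, \eqref{N2} says that sound of wave number $m$ receives energy at the rate $\eps m^2$. The bulk viscosity of the scheme is of order $h^{-\gamma}$ and damps it at the rate $h^{-\gamma}m^2$. Hence its time-integrated energy is $\eps h^\gamma$, for every $m$. This is $o(\eps)$ precisely when $\gamma>0$.

The next proposition makes this rigorous. It also shows that the stress is bounded on the set
\[
\slow:=\Omega_0\cap\big\{4\eps|\tau|\le\max\{|k|,\eps^{2/5}\}\big\},
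\]
which exhausts $\R^4$ as $h\to0$, and that the velocity is negligible on the rest of $\Omega_0$. Errors are measured by
\[
\Rm:=h^{1-\gamma}\rho^2|\hat G|+h\rho|\hat N|\lesssim\rho|\hat G|+|\hat N|\qquad\text{on }\{\rho\le K\}.
\]

\begin{prop}[Sound waves]\label{prop:sound}
On $\Omega_0$ we have, with $\mu:=\frac19h^{-\gamma}-\frac23\nu$,
\begin{gather}
s\hat q+\frac i\eps k\cdot\hat u=O(\rho\Rm),\qquad s\hat u+i\hat\Sigma k=\hat u_0^h+O(\rho\Rm),\label{cons}\\
\hat\Sigma=\Big(\frac{\hat q}{3\eps}-i\mu k\cdot\hat u\Big)Id-i\nu(k\otimes\hat u+\hat u\otimes k)+\av{c\otimes c\,\hat N}+O(\Rm).\label{stress}
\end{gather}
If $\hat u^\parallel$ and $\hat u^\perp$ denote the components of $\hat u$ parallel and orthogonal to $k$, then
\begin{gather}
|s\hat u^\perp-\hat u_0^h|\lesssim\rho\,(|\hat N|+\rho|\hat G|),\label{sol}\\
\|\hat q\|_{\Omega_0}+\|\hat u^\parallel\|_{\Omega_0}\lesssim\frac1K,\label{ac}\\
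\|(1+|k|)^{-3/4}\hat\Sigma\|_{\slow}\lesssim1,\label{slowbd}\\
\|\widehat{\Phi u}\|_{\Omega_0\setminus\slow}\lesssim\frac1K\qquad\text{for }\Phi\in C_c^\infty((0,\infty)\times\R^3).\label{fast}
\end{gather}
\end{prop}

The staggered modes are absent initially, but a singularity could excite them on the grid scale. On intermediate scales each of them solves, up to small errors, a scalar Fokker--Planck equation. The resulting $L^1$-bound keeps them from reaching large scales.

\begin{prop}[Staggered modes]\label{prop:stag}
For $j=1,2,3$ we have
\begin{align}
|\hat G-3c_j\hat u_j|&\lesssim h\rho|\hat G|+\eps|\hat N|\quad\text{on }\Omega_j,\label{stag1}\\
\|\widehat{\Phi u}\|_{\Omega_j}&\lesssim h^{1/14}\quad\text{for }\Phi\in C_c^\infty(\R^4).\label{stag2}
\end{align}
\end{prop}

\section{Proofs}\label{sec:proofs}

We begin by deducing Theorem \ref{thm} from the statements of Section \ref{sec:idea}, which are then proved in the order in which they appear. We repeatedly use that multiplication by $\Phi\in C_c^\infty(\R^4)$ acts on transforms as convolution with a kernel that decays faster than any power, uniformly in $h$.

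\begin{proof}[Proof of Theorem \ref{thm}]
\step{Step 1: Compactness.}
We have $\|q\|\lesssim1/K$. Indeed, on $\{\rho>K\}$ this follows from \eqref{apriori} and on $\Omega_0$ from \eqref{ac}. On the other $\Omega_j$ it follows from \eqref{stag1}, whose right-hand side has norm $\lesssim h+\eps K^{1/2}\lesssim1/K$. Together with \eqref{korn} and \eqref{apriori} we obtain
\begin{equation}\label{close}
\|G-3c\cdot u\|+\|\psi-3c\cdot u\|\lesssim\frac1K,\qquad\text{and hence}\qquad\|\Sigma\|\lesssim\frac1{\eps K}.
\end{equation}
We claim that for $\Phi\in C_c^\infty(\R^4)$, with frequencies measured from the origin,
\begin{equation}\label{tails}
\lim_{L\to\infty}\limsup_{h\to0}\|\widehat{\Phi u}\|_{\{|\tau|+|k|\ge L\}}=0 .
\end{equation}
Outside $\Omega_0$ this follows from \eqref{apriori} and \eqref{stag2}. On $\Omega_0$ it suffices to treat $\hat u$ itself. The frequencies $|k|\ge m$ contribute $O(1/m)$ by \eqref{apriori}. For fixed $m$, those with $|k|\le m$ and $|\tau|\ge L$ contribute $O(L^{-1/2})+o(1)$ by \eqref{sol}, \eqref{ac} and \eqref{N1}. This proves \eqref{tails}.

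By the Riesz--Kolmogorov criterion, $u\to v$ in $L^2_{loc}(\R^4)$ along a subsequence. By \eqref{close}, $\psi\to3c\cdot v$ in $L^2_{loc}$, and so $u^h=\av{c(\psi+\frac\eps4\psi^2)}\to v$ in $L^1_{loc}$. By Corollary \ref{cor}, $v\in L^\infty_tL^2_x$ and $\mathrm e^{-t}\nabla v\in L^2$. By \eqref{ac}, $\nabla\cdot v=0$.

\step{Step 2: The equation.}
By \eqref{apriori}, $N\to Q(v)$ in $L^1_{loc}$, and $N$ is bounded in $L^\infty_tL^1_x$. Thus $\hat N\to\widehat{Q(v)}$ as distributions, and by \eqref{N1} weakly in $L^2_{loc}$. By \eqref{slowbd}, along a further subsequence, $\one_{\slow}\hat\Sigma$ converges weakly in $L^2((1+|k|)^{-3/2}d\tau\,dk)$ to some $\hat\Sigma_0$. On bounded sets, $\Rm\to0$ in $L^2$. Hence \eqref{stress} and \eqref{cons} yield
\[
\Sigma_0=v\otimes v+p\,Id-2\nu\nabla^sv,\qquad s\hat v+i\hat\Sigma_0k=\hat u_0
\]
for some scalar $p$ with $\hat p\in L^2_{loc}$. This is \eqref{NS}. Taking the scalar product with $k$ gives $k\cdot\hat\Sigma_0k=0$, so $p$ is the pressure of Definition \ref{def}.

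\step{Step 3: The dissipation.}
The functions $z/h$ are bounded in $\|\cdot\|$. By \eqref{stream0}, $\hat z/h-\frac i2(k\cdot c)\hat G\to0$ in $L^2_{loc}$, so $z/h$ converges weakly to $\frac32c\cdot(\nabla^sv)c$. The same holds for $\one_{t\notin\B}z/h$. The limit lies in the range of $P_S$, and by \eqref{moments} its squared norm is $\frac12|\nabla^sv|^2$. Therefore \eqref{coll3} and Proposition \ref{prop:times} give
\begin{equation}\label{lsc}
\liminf_{h\to0}\iint\phi D\ge6\nu\iint\phi|\nabla^sv|^2\qquad\text{for all }0\le\phi\in C_c(\R^4).
\end{equation}
Moreover $\av e$ and $\av{\bar e}$ converge to $\frac32|v|^2$ in $L^1_{loc}$: the exceptional times contribute $O(K^{-2})$, and at the other times $e=(\frac12+o(1))\psi^2$, and likewise for $e^*$. Now \eqref{global} implies \eqref{leray}, because $2\int|\nabla^sv|^2dx=\int|\nabla v|^2dx$.

\step{Step 4: Expansion of the flux.}
Fix $0\le\phi\in C_c^\infty((0,\infty)\times\R^3)$. We claim that
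\begin{equation}\label{flux}
\frac1\eps\iint\av{c\,\bar e}\cdot\nabla\phi=3\iint\Sigma u\cdot\nabla\phi-\frac32\iint|v|^2v\cdot\nabla\phi+o(1).
\end{equation}
The exceptional times contribute $O(\frac1{\eps K^2})=o(1)$ to the first two integrals. At the other times,
\[
\bar e=\tfrac12(G^2+z^2)-\tfrac\eps{12}\big(g^3+(g^*)^3\big)+O(\eps^2|\psi|^4),\qquad \tfrac12\av{c\,G^2}=3\eps\Sigma u+O(|P^\perp G|^2),
\]
where the second identity follows by inserting $G=q+3c\cdot u+P^\perp G$. By \eqref{korn} and \eqref{apriori}, the terms $|z|^2$, $\eps^2|\psi|^4$ and $|P^\perp G|^2$ have integrals $O(K^{-2})=o(\eps)$. For $t\notin\B$ we have $|\psi|\le1/\eps$ and thus
\[
|g|^3+|g^*|^3\lesssim|\psi|^3\lesssim|\Pi\psi|^3+\frac1\eps|\psi-\Pi\psi|^2 .
\]
By Proposition \ref{prop:korn}, the first term on the right is equi-integrable and the second tends to zero in $L^1_{loc}$. So the cubic part of the flux converges to $-\frac16\av{c\,(3c\cdot v)^3}=-\frac32|v|^2v$, which proves \eqref{flux}.

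\step{Step 5: The work of the stress.}
Let $W:=\mathrm e^{2t}\,u\otimes\nabla\phi$. By Parseval's identity,
\[
\iint\Sigma u\cdot\nabla\phi=(2\pi)^{-4}\int\hat\Sigma:\overline{\hat W}\,d\tau\,dk .
\]
On $\{\rho>K\}$ and on $\Omega_0\setminus\slow$ the norm of $\hat W$ is $O(1/K)$, by \eqref{apriori} and \eqref{fast}. In view of \eqref{close}, these sets contribute $O(\frac1{\eps K^2})$.

On $\Omega_j$ with $j\ge1$, estimate \eqref{stag1} and Lemma \ref{lem:N} give $\|(1+|k|)^{-3/4}\hat\Sigma\|_{\Omega_j}\lesssim h^{-\gamma}$. Interpolating between \eqref{stag2} and \eqref{apriori} gives $\|(1+|k|)^{3/4}\hat W\|_{\Omega_j}\lesssim h^{1/56}$. The product tends to zero.

Finally, $\one_{\slow}\hat W$ converges in $L^2(\R^4)$ by Step 1, and it is bounded in $L^2((1+|k|)^2d\tau\,dk)$. Hence it converges strongly in $L^2((1+|k|)^{3/2}d\tau\,dk)$, and Step 2 shows
\[
\iint\Sigma u\cdot\nabla\phi\to\iint\Sigma_0v\cdot\nabla\phi .
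\]
Here the duality pairing agrees with the integral, as one sees by mollifying $v$, since $\Sigma_0\in L^{5/3}_{loc}$ and $v\in L^{10/3}_{loc}$. We insert this limit, \eqref{flux} and \eqref{lsc} into \eqref{local} and divide by $3$ to obtain \eqref{LEI2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Streaming preserves $\int\av e\,dx$, which gives the identity in \eqref{global}. The limit follows from $\av{e(0)}=(\frac32+o(1))|u_0^h|^2$, because the discrete and the continuous $L^2$-norms of the band-limited function $u_0^h$ agree.

Fix $c$, and let $y:=(\dt,hc)$ and $\partial_y:=\dt\,\partial_t+hc\cdot\nabla$. Streaming means $e_c(\cdot+y)=e_c^*$, and the trapezoidal rule gives $\phi(\cdot+y)-\phi=\frac12\big(\partial_y\phi+\partial_y\phi(\cdot+y)\big)+O(h^3)$. Therefore
\[
\iint\phi\,(e_c-e_c^*)=\iint\big(\phi(\cdot+y)-\phi\big)e_c^*=\iint\bar e_c\,\partial_y\phi+O(h^3).
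\]
We average in $c$ and divide by $\dt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coll}]
\step{Step 1: Dissipation.}
We may assume $\lambda\le1$. Then $F^*$ is the convex combination
\[
F^*=\frac\lambda{1+\lambda}M+\frac1{1+\lambda}\big(R+(\alpha-\lambda)(M-R)\big),
\]
and the vector in parentheses has entropy at most $H(R)\le H(F)$. Hence $H(F)-H(F^*)\ge\frac\lambda{1+\lambda}(H(F)-H(M))$. Since $\log M$ is affine and $PF=PM$,
\[
H(F)-H(M)=\av{M\eta(F/M)}\ge|\sqrt F-\sqrt M|^2 .
\]
The same holds for $F^*$, and $H(F^*)\le H(F)$. As $\dt/\lambda\sim h^2$, this proves $r^2\lesssim h^2D$.

\step{Step 2: Expansion.}
Let $|F-1|\sim\eps|\psi|$ be small. By the implicit function theorem, $M$ and $R$ are smooth functions of $F$ near $1$, with differentials $P$ and $P+P_S$ at $1$. Since $M$ is the exponential of an affine function of the form $\eps Pg+O(\eps^2|\psi|^2)$,
\[
P^\perp M=\eps^2Q(u)+O(\eps^3|\psi|^3),\qquad P^\perp\sqrt M=O(\eps^2|\psi|^2).
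\]
The second identity gives the first estimate in \eqref{coll2}.

Put $n:=F-M=O(\eps r)$ and $y:=R-M$. The quasi-equilibrium of $M$ is $M$, so $y=P_Sn+O(\eps|\psi||n|)$. The convex function $\Theta(a):=H(M+ay)-H(M)$ satisfies $\Theta(0)=\Theta'(0)=0$ and, for $|a|\le2$,
\[
\Theta''(a)=\Theta''(0)\big(1+O(|y|)\big),\qquad \Theta''(0)=|y|^2\big(1+O(\eps|\psi|)\big).
\]
It follows that $\alpha=2+O(|y|)$, and hence $F^*-M=-\frac{1-\lambda}{1+\lambda}P_Sn+O(\eps|\psi||n|)$. Up to errors of this size,
\[
\tfrac12(F+F^*)-M=\tfrac\lambda{1+\lambda}P_Sn+\tfrac12P_Gn,\qquad \tfrac12(F^*-F)=-\tfrac1{1+\lambda}P_Sn-\tfrac12P_Gn .
\]
The first expression is $-\Lambda$ applied to the second, which completes the proof of \eqref{coll2}. Furthermore,
\[
H(F)-H(F^*)\ge\Theta(1-\alpha)-\Theta\big(1-\tfrac\alpha{1+\lambda}\big)=2\lambda|y|^2\big(1+O(\lambda+\eps|\psi|)\big).
\]
Since $P_SF=P_SR$, we have $2\eps P_Sz=-\frac\alpha{1+\lambda}P_Sy$. Now \eqref{coll3} follows from $2\lambda/\dt=12\nu/h^2$.

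The last two bounds in \eqref{coll1} follow from the expansion if $\eps|\psi|$ is small, because then $r\lesssim|\psi|$. Otherwise they follow from $1+|F|+|F^*|\lesssim1+\av F\lesssim\eps^2|\psi|^2$.
\end{proof}

In the next two proofs we use an elementary fact about a real or complex affine function $\ell$ on $\mathcal C$. The maximum of $|\ell|$ is attained at a corner $c^0$. Along each of the three edges through $c^0$ the second difference of $\ell$ vanishes, so this edge contains another velocity $c^l$ with
\begin{equation}\label{corner}
|\ell(c^l)|\ge\tfrac13\max|\ell|,\qquad c^l-c^0\in\{\pm e_l,\pm2e_l\},\qquad l=1,2,3 .
\end{equation}
In particular, the four vectors $(1,c^0),\dots,(1,c^3)$ are linearly independent.

\begin{proof}[Proof of Proposition \ref{prop:times}]
We label the space-time cells by $(n,x)\in\Z\times\Z^3$. By \eqref{global} and \eqref{coll1},
\begin{equation}\label{lattice}
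\sum_x\eps^2|\psi(n,x)|^2\lesssim h^{-1},\qquad \sum_{n,x}(\eps r)^2\lesssim h^{\gamma-1},\qquad |\psi_c(n+1,x+c)-\psi_c(n,x)|\lesssim r(n,x).
\end{equation}
Put $\delta:=h^{\gamma/2}$. We call $n_0\ge0$ exceptional if $n_0=0$ or if
\[
\sum_{n_0\le n<n_0+L}\sum_x(\eps r)^2>\delta L\qquad\text{for some integer }L\ge1 .
\]
Going from left to right, we can cover the exceptional $n_0\ge1$ by disjoint intervals of this kind. So there are $O(h^{\gamma-1}/\delta)$ of them, and $\dt\,h^{\gamma-1}/\delta=K^{-2}$.

Suppose that, for a fixed $a_0\in(0,1]$ and arbitrarily small $h$, there is a cell at a non-exceptional time $n_0$ with $\eps|\psi|\ge a_0$. Set $b_i:=\lceil\delta^{-i/5}\rceil$ and $L_i:=\lceil(b_i/\delta)^{1/4}\rceil$. We show by induction that for each fixed $i$ there is $a_i\in(0,1]$, independent of $h$, such that for small $h$
\begin{equation}\label{induction}
\text{at least $b_i$ cells with $n_0\le n\le n_0+iL_i$ satisfy $\eps|\psi|\ge a_i$.}
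\end{equation}
Constants may depend on $i$ and $a_0$. The case $i=0$ is our assumption.

Assume \eqref{induction}, and let $a'$ be a small multiple of $a_i$. Discard those of the cells $(n,x)$ for which $\sum_{0\le l<L_i}\eps r(n+l,x+lc)\ge a'$ for some $c$. By Cauchy--Schwarz, and because $n_0$ is not exceptional, their number is
\[
\lesssim L_i^2\sum_{n_0\le n\le n_0+(i+1)L_i}\sum_x(\eps r)^2\lesssim\delta L_i^3\lesssim\delta^{1/4}b_i^{3/4}.
\]
So at least $b_i/2$ cells remain. At each of them, the affine function $\ell=\log M$ satisfies $\max|\ell|\ge a_i/C$ with a universal $C$. By \eqref{corner}, there are four affinely independent velocities with $|\sqrt{M_c}-1|\ge a_i/C'$. By \eqref{lattice} and the choice of $a'$, for each of these velocities we have $\eps|\psi|\ge a_{i+1}:=a_i/C''$ on the cells $(n+l,x+lc)$, $0\le l<L_i$.

A set $E$ of $\gtrsim b_i$ of the remaining cells shares the same four velocities. The Loomis--Whitney inequality \cite{LW} states that $(\#E)^3\le n_1n_2n_3n_4$ if $n_1,\dots,n_4$ count the lines meeting $E\subset\R^4$ in four linearly independent directions. Hence in one of the directions $(1,c)$ there are $\gtrsim b_i^{3/4}$ distinct lines. They carry $\gtrsim b_i^{3/4}L_i\ge\delta^{-1/4}b_i$ cells with $\eps|\psi|\ge a_{i+1}$. For small $h$ this exceeds $b_{i+1}$, which closes the induction.

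By the first bound in \eqref{lattice}, \eqref{induction} implies $b_i\lesssim L_i/h$, that is, $b_i^3\lesssim\delta^{-1}h^{-4}$. For $i\ge20/\gamma$ we have $b_i^3\ge h^{-6}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:korn}]
\step{Step 1: The symbol.}
In this step frequencies are measured from the origin. With $\zeta_c:=\mathrm e^{s\dt+ihk\cdot c}$, the streaming step gives
\begin{equation}\label{zeta}
\zeta_c\big(\hat\psi_c-\dt\,\widehat{\psi_c(0)}\big)=\widehat{\psi_c^*},
\end{equation}
where $\widehat{\psi_c(0)}$ is the transform in $x$ only. So $B_c:=\frac1h(\zeta_c-1)\hat\psi_c$ satisfies $\|B\|\lesssim\frac1h(\|r\|+\dt^{1/2})\lesssim1$. We claim that
\begin{equation}\label{symbol}
\min\{\rho,K\}|\hat\psi|\lesssim|B|+K|P^\perp\hat\psi|+\eps|\hat\psi| .
\end{equation}
Let $\kappa$ be a small universal constant. We may assume $|P^\perp\hat\psi|<\kappa|\hat\psi|$. Let $\vartheta$ be the maximum of $|\zeta_c-1|$ over those $c$ with $|\hat\psi_c|\ge\kappa|\hat\psi|$. Then $\vartheta|\hat\psi|\lesssim h|B|$, and it suffices to show that $(\tau\dt,hk)$ is within $O(\vartheta)$ of $Z+2\pi\Z^4$ when $\vartheta$ is small.

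By \eqref{corner} for $\ell=P\hat\psi$, the velocities $c^0,\dots,c^3$ take part in the maximum. Taking quotients of the $\zeta_{c^l}$ gives $|\mathrm e^{2ihk_l}-1|\lesssim\vartheta$, and then $|\mathrm e^{2i\tau\dt}-1|\lesssim\vartheta$. So we are within $O(\vartheta)$ of the frequency of a character $\chi=(-1)^{\sigma t/\dt+\sum_{l\in I}x_l/h}$, where $\sigma\in\{0,1\}$ and $I\subset\{1,2,3\}$. On the set of those $c$ for which $\sigma+\sum_{l\in I}c_l$ is odd, $\zeta_c$ is close to $-1$, and hence $|\ell(c)|\lesssim\kappa|\ell|$. For small $\kappa$, this set therefore cannot span $\R^3$ affinely.

If $\sigma=0$ and $I\neq\emptyset$, the set contains $\pm e_l$ and $e_l\pm e_{l'}$ for $l\in I$, $l'\notin I$, so it spans. If $\sigma=1$, it contains $0$, the vectors $\pm e_{l'}$ for $l'\notin I$, and $e_l\pm e_{l'}$ for distinct $l,l'\in I$, so it spans unless $\#I=1$. Thus $\chi\in\{\chi_0,\dots,\chi_3\}$, which proves \eqref{symbol}.

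\step{Step 2: Absorption.}
Let $Y:=\|\min\{\rho,K\}\hat\psi\|$, which is finite, and $X:=\|\one_{t\notin\B}\,\eps|\psi|^2\|$. By \eqref{coll2} and Proposition \ref{prop:times}, $\|P^\perp\psi\|\lesssim h+X+1/K$. Hence \eqref{symbol} gives $Y\lesssim1+KX$.

Since $\dist(k,\frac\pi h\Z^3)\le\rho$, we have $\|\psi-\Pi\psi\|\lesssim Y/K$. By Cauchy--Schwarz and $\int_{|k|\le K}|k|^{-2}dk\sim K$, also $\int \mathrm e^{-2t}\sup_x|\Pi\psi|^2dt\lesssim KY^2$. We write $|\psi|^2\le|\psi||\Pi\psi|+|\psi||\psi-\Pi\psi|$ and use \eqref{global} for the first term and Proposition \ref{prop:times} for the second:
\[
X\lesssim\eps K^{1/2}Y+o(1)\frac YK\overset{\eqref{K}}=o(1)\frac YK .
\]
Therefore $Y\lesssim1$, and \eqref{korn} follows. The difference quotients of $\Pi\psi$ with step $2h$ are bounded in $\|\cdot\|$. The $L^{10/3}$-bound thus follows from \eqref{global} and the discrete Sobolev inequality on each coset of $2h\Z^3$.
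\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The operator $\Pi$ maps $L^1$ to $L^2$ with norm $O(K^{3/2})=O(1/\eps)$. Since $g=\psi+\frac\eps4\psi^2$, and likewise for $g^*$, the modified $G$ is bounded in $L^2_x$ at all times. Before the modification $|z|\lesssim r+\eps|\psi|r$, which in the same way gives $\|z\|\lesssim\|r\|\lesssim h$.

For the second estimate in \eqref{apriori}, the exceptional times contribute $O(1/K)$ because $\dt\,\#\B\lesssim K^{-2}$. At the other times we use $|G-\psi|\lesssim r+\eps|\psi|^2$, \eqref{coll2} and \eqref{korn}. The third estimate now follows from \eqref{korn} if $\Phi=1$, and for general $\Phi$ because $\rho$ is $1$-Lipschitz. The symbol of $u\mapsto u(\cdot+y)-u$ is $O(\min\{1,\rho(|y_0|/\eps+|y'|)\})$, which gives \eqref{shift}.

Finally, \eqref{zeta} also holds for $g$. On $\{\rho\le K\}$, in terms of the modified fields, it becomes
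\[
(\zeta_c+1)\big(\hat z_c+\tfrac12\dt\,\widehat{g_c(0)}\big)=(\zeta_c-1)\hat G_c .
\]
On $\Omega_0$ we have $\zeta_c=\mathrm e^{\theta_c}$. On $\Omega_j$ with $j\ge1$ we have $\zeta_c=(-1)^{1+c_j}\mathrm e^{\theta_c}$ and $\widehat{g(0)}=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Choose $a\in2h\Z$ with $\frac1m\le a\le\frac2m$, and let $N_l:=N(\cdot+ae_l)-N$. On $\Omega_j\cap A_m$ we have $|\hat N|\lesssim\sum_l|\hat N_l|$. By Corollary \ref{cor},
\[
\|N_l\|_{2,1}\lesssim\min\{1,1/m\}.
\]
Plancherel's identity in $t$ and the $L^1$--$L^\infty$ bound for the Fourier transform in $x$ give \eqref{N1}.

For \eqref{N2}, let $0\le\beta\in C_c^\infty(\R^3\setminus\{0\})$ be equal to $1$ on $A_1$. We use the dispersive estimate for the wave equation \cite[Chapter 8]{BCD}:
\[
\sup_{x\in\R^3}\Big|\int\beta(k)\,\mathrm e^{ik\cdot x+i|k|t}dk\Big|\lesssim\frac1{1+|t|}.
\]
It suffices to bound
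\[
\int_{\R^4}\frac{\beta(k/m)}{1+(\tau\mp\omega)^2/\sigma^2}\,|\hat N_l|^2\,d\tau\,dk .
\]
This is a quadratic form in $\mathrm e^{-t}N_l$ with the convolution kernel
\[
\mathcal K(t,x)=\pi\sigma \mathrm e^{-\sigma|t|}\int\beta(k/m)\,\mathrm e^{-ik\cdot x\mp i\omega t}dk,\qquad |\mathcal K|\lesssim\frac{\sigma m^3\mathrm e^{-|t|}}{1+m|t|/\eps}.
\]
Thus $\dt\sum_t\sup_x|\mathcal K|\lesssim\sigma m^3\big(\dt+\frac\eps m|\log h|\big)\lesssim\eps\sigma m^2|\log h|$. By Young's inequality in $t$, the form is $\lesssim\eps\sigma m^2|\log h|\,\|N_l\|_{2,1}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sound}]
\step{Step 1: Argument for \eqref{cons}--\eqref{sol}.}
We have $2T=\theta+O(h^3\rho^3)$ and $\dt=h\eps$. Testing \eqref{stream0} with $1$ and $c$, and using $P\hat z=0$, gives \eqref{cons}. By \eqref{closure} and \eqref{stream0},
\[
P^\perp\hat G=-\Lambda(T\hat G)+\eps\hat N=O(h\rho|\hat G|+\eps|\hat N|).
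\]
We insert this bound into $T\hat G$. Since $\Lambda$ annihilates affine functions,
\[
P^\perp\hat G=-\tfrac32ih\,\Lambda\big((k\cdot c)(\hat u\cdot c)\big)+\eps\hat N+O(\eps\Rm).
\]
If $S$ is the trace-free symmetric part of $k\otimes\hat u$, then
\[
\Lambda\big((k\cdot c)(\hat u\cdot c)\big)=\lambda\,c\cdot Sc+\tfrac13(k\cdot\hat u)(c\cdot c-1).
\]
By \eqref{moments}, $\av{c\otimes c\,(c\cdot Sc)}=\frac29S$ and $\av{c\otimes c\,(c\cdot c-1)}=\frac29Id$. With $\lambda h/\eps=6\nu$ this gives \eqref{stress}. Projecting the momentum equation orthogonally to $k$ removes the multiple of $Id$ and gives \eqref{sol}.

\step{Step 2: Argument for \eqref{ac}.}
Let $a:=\hat u\cdot k/|k|$ and $\Gamma:=(\mu+2\nu)|k|^2\sim h^{-\gamma}|k|^2$. Since $k\cdot\hat u_0^h=0$,
\[
s\hat q+\frac{i|k|}\eps a=O(\rho\Rm),\qquad (s+\Gamma)a+\frac{i|k|}{3\eps}\hat q=O\big(\rho(|\hat N|+\Rm)\big).
\]
The entries of this $2\times2$ system are $O(\rho/\eps)$, and its determinant is $s^2+\Gamma s+\omega^2$. Since $\Gamma/\omega\lesssim hK\to0$, the roots $s_\pm$ have real part $-\Gamma/2$ and lie within $\Gamma$ of $\pm i\omega$. Hence $|s-s_\pm|\gtrsim1+\Gamma+|\tau\mp\omega|$, and the larger of the two factors is $\gtrsim\rho/\eps$. We conclude that
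\begin{equation}\label{resolvent}
|\hat q|+|a|\lesssim\frac\rho d\big(|\hat N|+h^{1-\gamma}\rho^2|\hat G|\big),\qquad d:=1+h^{-\gamma}|k|^2+\big||\tau|-\omega\big| .
\end{equation}

Where $\eps|s|\ge4|k|$ we have $d\gtrsim|s|\sim\rho/\eps$, and elsewhere $\rho\lesssim|k|$. In both cases $d\gtrsim h^{-\gamma}\rho^2$, so the term involving $\hat G$ has norm $O(h)$ by \eqref{apriori}. In the first region, the term involving $\hat N$ has norm $O(\eps K^{1/2})=O(1/K)$. In the second region we decompose dyadically into $|k|\sim m$ and $d\sim\sigma\gtrsim1+h^{-\gamma}m^2$. By \eqref{N2}, the squared norm is
\[
\lesssim\sum_{m\le2K}\sum_\sigma\frac{m^2}{\sigma^2}\,\eps\sigma|\log h|\lesssim\eps|\log h|\sum_{m\le2K}\min\{m^2,h^\gamma\}\lesssim\eps h^\gamma|\log h|^2\lesssim\frac1{K^2}.
\]

\step{Step 3: Argument for \eqref{slowbd}.}
By \eqref{stress}, $|\hat\Sigma|\lesssim\frac1\eps(|\hat q|+|a|)+\rho|\hat G|+|\hat N|$. On the part of $\slow$ where $|k|\ge\eps^{2/5}$ we have $|\tau|\le\omega/2$, so that $d\gtrsim\rho/\eps$. Then \eqref{resolvent} gives $|\hat\Sigma|\lesssim\rho|\hat G|+|\hat N|$, and we apply \eqref{apriori} and Lemma \ref{lem:N}. On the remaining part $\rho\lesssim\eps^{2/5}$. There, \eqref{resolvent} with $d\ge1$ and \eqref{N1} bound the norm of $|\hat q|+|a|$ by a multiple of $\eps^{2/5}(\eps^{3/5}+h^{1-\gamma})\lesssim\eps$.

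\step{Step 4: Argument for \eqref{fast}.}
On $\Omega_0\setminus\slow$ we have $|\tau|\gtrsim\eps^{-3/5}$. Since $\Phi$ vanishes near $t=0$, the function $\Phi u_0^h\one_{t\ge0}$ is smooth in time and its transform is negligible on this set. So we may replace $u$ by $u':=u-u_0^h\one_{t\ge0}$, whose transform is $\hat u-\hat u_0^h/s$ up to an error of norm $O(\dt^{1/2})$. By the rapid decay of the convolution kernel, it suffices to estimate $\hat u'$ on the $h^{-\gamma}$-neighborhood of $\Omega_0\setminus\slow$.

The part of this neighborhood outside $\Omega_0$ contributes $O(1/K+(\eps/K)^{1/2})=O(1/K)$, by \eqref{apriori} and because $\eps|\tau|\gtrsim K$ there on the support of $\hat u_0^h$. Inside $\Omega_0$, the component parallel to $k$ is covered by \eqref{ac}. By \eqref{sol}, the orthogonal one is $\lesssim\frac\rho{|s|}(|\hat N|+\rho|\hat G|)$. In the neighborhood we have $|k|\lesssim\eps|\tau|+h^{-\gamma}$ and $|\tau|\gtrsim\eps^{-3/5}$. So either $\rho/|s|\lesssim\eps$, or else $|k|\lesssim h^{-\gamma}$ and $\rho/|s|\lesssim\eps^{3/5}h^{-\gamma}$. By \eqref{N1}, the total contribution is $\lesssim\eps K^{1/2}+\eps^{3/5}h^{-3\gamma/2}\lesssim1/K$.
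\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stag}]
\step{Step 1: A scalar equation on $\Omega_j$.}
We write
\[
\hat G=3\hat u_jc_j+V,\qquad V=U-\Lambda\hat z+\eps\hat N,
\]
where $U$ is affine and orthogonal to $c_j$. For such $U$ and for $y$ with $Py=0$, let
\[
\mathcal L(U,y):=c_j^2\,y+(1-c_j^2)(U-\Lambda y).
\]
This maps a space of dimension $3+23$ into the orthogonal complement of $c_j$, which has dimension $26$. We claim that it is injective for $\lambda=0$, and hence uniformly invertible for small $h$. Indeed, if $\mathcal L(U,y)=0$, then $y$ and $U-P_Gy$ have disjoint supports, so $0=\av{y(U-P_Gy)}=-|P_Gy|^2$. Thus $y$ is a quadratic form that vanishes wherever $c_j=\pm1$, which forces $y=0$. Then $U$ vanishes on $\{c_j=0\}$, so it is a multiple of $c_j$ and hence zero.

The relations \eqref{streamj} say that
\[
\mathcal L(U,\hat z)=\tfrac32\theta\,\hat u_jc_j-\eps(1-c_j^2)\hat N+O\big(h\rho(|V|+|\hat z|)+h^3\rho^3|\hat G|\big).
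\]
We project orthogonally to $c_j$, which replaces $\theta$ by $ih\,k\cdot c$, and invert $\mathcal L$. This first gives $|V|+|\hat z|\lesssim h\rho|\hat G|+\eps|\hat N|$, which contains \eqref{stag1}, and then
\[
V=\tfrac32ih\,\hat u_j\,(U^k-\Lambda y^k)+\eps L'\hat N+O(\eps\Rm),\qquad (U^k,y^k):=\mathcal L^{-1}\big((k\cdot c)c_j\big).
\]
Here $L'$ is a real linear map, independent of $(\tau,k)$ and bounded uniformly in $h$. Since $U^k-\Lambda y^k$ vanishes where $c_j=0$, and $y^k=(k\cdot c)c_j$ elsewhere,
\[
\av{(k\cdot c)c_j(U^k-\Lambda y^k)}=\av{y^k(U^k-\Lambda y^k)}=-\av{y^k\Lambda y^k}\le0 .
\]
Therefore the conservation law $0=\av{c_j\hat z}=\av{c_jT\hat G}$ becomes
\begin{equation}\label{FPhat}
(s+k\cdot\mathsf Ak)\,\hat u_j+ik\cdot L\hat N=O(\rho\Rm)\quad\text{on }\Omega_j,
\end{equation}
with a real positive semi-definite matrix $\mathsf A$ and a uniformly bounded linear map $L\colon\R^{\mathcal C}\to\R^3$.

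\step{Step 2: Mollification.}
Let $m:=h^{-1/4}$. Let $\varphi$ be a standard mollifier at the scale $\eps/m$ in time and $1/m$ in space, convolved with the normalized indicator function of $[0,2\dt)\times[0,2h)^3$. For a grid function $f$ we define the smooth function $[f]:=\varphi*f$ on $\R^4$, the convolution being a sum over the grid. By our choice of $\varphi$, we have $[1]=1$ and $[\chi]=0$ for all characters $\chi\ne1$.

The transform $\hat\varphi$ decays faster than any power of $(\eps|\tau|+|k|)/m$, and $K/m\ge h^{-1/4}$. So the frequencies with $\eps|\tau|+|k|\gtrsim K$ are negligible in what follows. By \eqref{apriori} and \eqref{N1},
\[
\|\hat\varphi\rho\Rm\|_{\Omega_j}\lesssim h^{1-\gamma}m^2+hm^{5/2}\lesssim\frac1m .
\]
Hence \eqref{FPhat} shows that $b:=[\chi_ju_j]$ solves
\[
\partial_tb-\nabla\cdot\mathsf A\nabla b+\nabla\cdot L[\chi_jN]=E_2,\qquad \|E_2\|_{L^2}\lesssim\frac1m .
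\]
Here and below, Lebesgue norms are taken over $(-\infty,T)\times\R^3$ for a fixed $T$.

\step{Step 3: The flux.}
We denote the symmetric bilinear form of $Q$ by the same letter and consider the commutator
\[
C:=[\chi_jQ(u)]-\sum_\chi Q\big([\chi u],[\chi\chi_ju]\big).
\]
It does not change if we add to $u$ a linear combination of characters, that is, a function that is constant on each coset of $2\dt\,\Z\times2h\Z^3$. Subtracting the local means on these cosets, we see that $|\nabla C|$ is bounded by a multiple of $m$ times the local mean square oscillation of $u$ along the cosets, on the scale of $\varphi$. By \eqref{shift}, $\|\nabla C\|_{L^1}\lesssim m(\frac1m+\frac1K)^2\lesssim\frac1m$.

Each $[\chi u]$ is $O(1)$ in $L^2$, with gradient $O(m)$. If $\chi\notin\{\chi_0,\dots,\chi_3\}$, both bounds improve by a factor $1/K$, by \eqref{apriori}. By \eqref{stag1}, the improved bounds also hold for $[\chi_ju]-be_j$. Now $\chi$ and $\chi\chi_j$ both belong to $\{\chi_0,\dots,\chi_3\}$ only if $\chi=1$ or $\chi=\chi_j$. Using also $\|N-Q(u)\|_{2,1}\lesssim1/K$ and $m/K\le1/m$, we arrive at
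\[
\partial_tb-\nabla\cdot\mathsf A\nabla b+\nabla\cdot(b\,\xi)=E_1+E_2,\qquad \|E_1\|_{L^1}\lesssim\frac1m,
\]
where the drift $\xi:=2LQ([u],e_j)$ satisfies $\|\nabla\xi\|_{L^2}\lesssim1$ by \eqref{apriori}.

\step{Step 4: Argument for \eqref{stag2}.}
The convex function $\beta(b):=\sqrt{b^2+m^{-2}}-m^{-1}$ satisfies
\[
|\beta'|\le1,\qquad (\beta')^2\le2m\beta,\qquad (b\beta'-\beta)^2\le\frac\beta m .
\]
We test the equation with $\beta'(b)$ and drop the diffusion term, which has a sign:
\[
\frac d{dt}\int\beta(b)\,dx\lesssim\int\beta(b)\,dx+\int\Big(\frac1m|\nabla\xi|^2+|E_1|+m|E_2|^2\Big)dx .
\]
Since $b=0$ for $t\le-1$, Gronwall's lemma gives $\sup_{t\le T}\int\beta(b)\,dx\lesssim1/m$. As $|b|\le\beta(b)+1/m$, the $L^1$-norm of $b$ on any compact set is $O(1/m)$. By Corollary \ref{cor}, $b$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$. Interpolation yields
\[
\|\Phi b\|_{L^2}\lesssim m^{-2/7}=h^{1/14}.
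\]
Finally, $|1-\hat\varphi|\lesssim\rho/m$ on $\Omega_j$, and $[\chi_j\Phi u]=\Phi\,be_j+O(1/m)$ in $L^2$. With \eqref{apriori} we conclude that
\[
\|\widehat{\Phi u}\|_{\Omega_j}\lesssim\|[\chi_j\Phi u]\|_{L^2}+\frac1m\lesssim h^{1/14}.\qedhere
\]
\end{proof}

\end{document}
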